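\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\par\smallskip\noindent\textsc{\textbf{Step #1}: #2.}}

\title{A characterization of the strong limits of the\\ $\alpha$-Euler equations with integrable vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which solutions of the Euler equations on the two-dimensional torus are limits of the $\alpha$-Euler equations. If the initial vorticities converge in $L^1_x$, then a subsequence of the vorticities converges in $\mathcal C_tL^1_x$ to a Lagrangian weak solution. Conversely, every Lagrangian weak solution is such a limit of smooth, unforced solutions. The velocities can be made to converge in $\mathcal C_tL^2_x$ if and only if the limit has finite and constant kinetic energy.
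\end{abstract}

\section{Introduction}

The subject of this paper is the set of all possible limits, as $\alpha\to0$, of solutions to the $\alpha$-Euler equations on $(0,T)\times\T$,
\begin{equation}\label{eq:alpha}
\begin{cases}
\partial_tv^\alpha+u^\alpha\cdot\nabla v^\alpha+\sum_jv^\alpha_j\nabla u^\alpha_j=-\nabla \pi^\alpha,\\
v^\alpha=u^\alpha-\alpha\Delta u^\alpha,\qquad \diver u^\alpha=0.
\end{cases}
\end{equation}
In terms of $q^\alpha=\curl v^\alpha$ and of the Biot--Savart kernel $k$, the system becomes
\begin{equation}\label{eq:vort}
\partial_tq^\alpha+u^\alpha\cdot\nabla q^\alpha=0,\qquad u^\alpha=K^\alpha*q^\alpha,\qquad K^\alpha:=(I-\alpha\Delta)^{-1}k.
\end{equation}
The case $\alpha=0$ is the incompressible Euler system.

Convergence of the velocities is known for smooth solutions \cite{LNTZ}, for vorticity in $L^p$ \cite{BI}, and, in a weak sense, for vortex sheets with a sign \cite{BLT}. Abbate, Crippa and Spirito \cite[Theorem 1.1]{ACS} proved the following. If $q_0^\alpha\to\omega_0$ in $L^p$ with $1<p<\infty$, then along a subsequence $q^\alpha\to\omega$ in $\mathcal C_tL^p_x$ and $u^\alpha\to u$ in $\mathcal C_tL^2_x$, and the limit is a Lagrangian weak solution that conserves the energy. The vanishing viscosity limit behaves in the same way \cite{CCS,CLNS}.

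Such solutions are not determined by their initial datum, as recently shown in the plane by Choi \cite{Choi} and by Hou, Qin, Song and Zhang \cite{HQSZ}. It is therefore natural to ask whether the limits of \eqref{eq:alpha} have further properties that single them out. We extend the convergence theorem of \cite{ACS} to $p=1$, and we prove that at this endpoint it has an exact converse.

The first result is the extension. Lagrangian weak solutions are introduced in \textsc{Definition \ref{def:sol}}.

\begin{thm}\label{thm:direct}
Let $T>0$, and let $q_0^\alpha\to\omega_0$ in $L^1(\T)$, all with zero mean. Every sequence $\alpha\to0$ has a subsequence along which
\begin{equation}\label{eq:conv}
q^\alpha\to\omega\quad\text{and}\quad u^\alpha\to u\qquad\text{strongly in }\mathcal C([0,T];L^1(\T)),
\end{equation}
where $(u,\omega)$ is a Lagrangian weak solution with datum $\omega_0$. Moreover:
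\begin{itemize}
\item[(i)] If $u^\alpha\to u$ in $\mathcal C_tL^2_x$, then $\|u(t)\|_{L^2}$ is constant.
\item[(ii)] Let $q_0^\alpha\to\omega_0$ in a rearrangement invariant Banach function space $E$ in which continuous functions are dense. Then $q^\alpha\to\omega$ in $\mathcal C_tE_x$. If $E\hookrightarrow H^{-1}$, as for $L^p$ with $1<p<\infty$ or $L(\log L)^{1/2}$, then $u^\alpha\to u$ in $\mathcal C_tL^2_x$.
\item[(iii)] If $q_0^\alpha\to\omega_0$ in $L^{6/5}$, then $\partial_t\frac{|u|^2}2+\diver\big((\frac{|u|^2}2+\pi)u\big)=0$, where $\pi$ is the pressure.
\end{itemize}
\end{thm}

The proof adapts known arguments: those of \cite{BC,BBC} for integrable vorticity, of \cite{LMP,Ciampa} for (ii), and of \cite{DR} for (iii). The main result of the paper is the converse.

\begin{thm}\label{thm:converse}
Let $(u,\omega)$ be any Lagrangian weak solution on $[0,T]\times\T$. There are initial vorticities $q_0^\alpha\in\mathcal C^\infty(\T)$, $\alpha>0$, with zero mean, such that the solutions of \eqref{eq:vort} satisfy \eqref{eq:conv} as $\alpha\to0$. If $\|u(t)\|_{L^2}$ is finite and constant, they can be chosen so that in addition
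\[
u^\alpha\to u\qquad\text{strongly in }\mathcal C([0,T];L^2(\T)).
\]
\end{thm}

Thus the limits in the sense of \eqref{eq:conv} are exactly the Lagrangian weak solutions. Those reached with strong $L^2$ convergence of the velocities are exactly the ones that conserve the energy. The passage to a subsequence is then needed precisely when uniqueness fails.

\begin{corollary}\label{cor:all}
For every $\omega_0\in L^1(\T)$ with zero mean, there is a family of smooth data $q_0^\alpha\to\omega_0$ in $L^1$ such that the accumulation points of $q^\alpha$ in $\mathcal C_tL^1_x$, as $\alpha\to0$, are all the Lagrangian weak solutions with datum $\omega_0$.
\end{corollary}

We know of no earlier converse of this kind for integrable vorticity. Two questions are not addressed. If $\omega_0\in L^p$ with $p>1$, the vorticities we construct converge only in $L^1$, and we do not know when they can be made to converge in $L^p$. By (iii), for $p\ge6/5$ this requires the local energy balance. Also, we do not claim that the energy is conserved for all data in $L^1\cap H^{-1}$.

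To prove \textsc{Theorem \ref{thm:converse}}, we mollify $u$ and obtain a smooth solution with a small Reynolds stress. This error cannot be neglected, since no stability is available, so we reproduce it by vorticity of small total mass. About $\log(1/\alpha)$ weak point vortices are added to the fluid, together with one fast dipole of size $\sqrt\alpha$. When the dipole travels back and forth between two vortices, it pushes them apart like a compressed bar. A truss of such bars produces the required stress, and the whole itinerary of the dipole is encoded in its initial direction.

The scattering of a dipole by a vortex is classical \cite{Aref}. Prescribed chains of near-collisions appear in celestial mechanics \cite{BM}, and a nested-interval choice of one angle is used in \cite{HQSZ}. The duality for trusses goes back to Michell, see \cite{BGS}.

\subsubsection*{Organization of the paper}
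\textsc{Section \ref{sec:prelim}} fixes the notation and recalls the known results that we use. \textsc{Theorem \ref{thm:direct}} is proved in \textsc{Section \ref{sec:direct}}. The proof of \textsc{Theorem \ref{thm:converse}} has two parts: \textsc{Section \ref{sec:forced}} approximates the solution by a fluid containing forced point vortices, and \textsc{Section \ref{sec:dipole}} replaces the forces by a dipole.

\section{Notations and preliminary results}\label{sec:prelim}

\subsection{Notations}
We write $\T=\mathbb R^2/\mathbb Z^2$, $x^\perp=(-x_2,x_1)$, and $|x-y|$ for the distance on $\T$. Let $G$ be the Green function, $\Delta G=\delta_0-1$, so that $k=\nabla^\perp G$. Constants generate no velocity, so we may work with vorticities of nonzero mean and subtract the mean at the end.

The letter $C_0$ denotes absolute constants. The constants $C,c>0$ may depend on the objects already fixed, but never on the parameter being sent to its limit. All of them may change from line to line, and $A\simeq B$ means $cB\le A\le CB$.

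\subsection{The $\alpha$-Euler equations}
Let $G^\alpha=(I-\alpha\Delta)^{-1}G$. Near the origin, $G^\alpha(x)$ differs from a radial function $\mathcal G_\alpha(|x|)$ by a term bounded in $\mathcal C^2$ uniformly in $\alpha$, where
\[
2\pi r\,\mathcal G_\alpha'(r)=1-(r/\sqrt\alpha)\,\mathsf K_1(r/\sqrt\alpha)
\]
and $\mathsf K_1$ is the modified Bessel function. Hence $|K^\alpha(x)|\le C_0/|x|$ and $\|K^\alpha-k\|_{L^1}\le C_0\sqrt\alpha$. For $|x|\ge\alpha^{1/4}$, both $G^\alpha-G$ and $K^\alpha-k$ are $O(\alpha)$. For fixed $\alpha$ the kernel $K^\alpha$ is bounded and log-Lipschitz. This gives the following result of Oliver and Shkoller \cite{OS}, whose proof is unchanged on the torus.

\begin{thm}\label{thm:wp}
For $\alpha>0$ and every finite measure $q_0$, the system \eqref{eq:vort} has a unique global solution, transported by a measure preserving flow. It is smooth if $q_0$ is, and it conserves
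\begin{equation}\label{eq:energy}
\tfrac12\|u^\alpha\|_{L^2}^2+\tfrac\alpha2\|\nabla u^\alpha\|_{L^2}^2=-\tfrac12\iint G^\alpha(x-y)\,dq^\alpha(x)\,dq^\alpha(y).
\end{equation}
If the data converge weakly with bounded total variation, the flows and the velocities converge uniformly on $[0,T]\times\T$.
\end{thm}

The last assertion follows from uniqueness and the Arzel\`a--Ascoli theorem.

\subsection{The two-dimensional Euler equations}
A \emph{flow} of a field $u\in L^1_tL^1_x$ is a family of measure preserving maps $X_{t,s}$ such that, for every $t$ and a.e.\ $x$, the curve $s\mapsto X_{t,s}(x)$ is an integral curve of $u$ with $X_{t,t}(x)=x$. For $\omega\in L^1$ define a vector-valued distribution by
\[
\langle\mathcal N[\omega],\phi\rangle=\tfrac12\iint\nabla G(x-y)\cdot(\phi(x)-\phi(y))\,\omega(x)\omega(y)\,dx\,dy.
\]

\begin{definition}\label{def:sol}
Let $\omega\in\mathcal C([0,T];L^1)$ have zero mean and let $u=k*\omega$. The pair $(u,\omega)$ is a \emph{Lagrangian weak solution} if $\omega(t)=\omega(0)\circ X_{t,0}$ for a flow $X$ of $u$, and $\partial_t\omega=\curl\mathcal N[\omega]$ in distributions.
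\end{definition}

The last equation is the weak vorticity formulation of Delort and Schochet \cite{Schochet}. If $u\in L^\infty_tL^2_x$, it is equivalent to the usual weak form of the momentum equation. We will use the stability estimate of Bouchut and Crippa in the following form.

\begin{lemma}\label{lem:flows}
Let $\mathcal W\subset L^1(\T)$ be equi-integrable. There is a modulus of continuity $\varpi$ with the following property. If $u=k*\omega$ with $\omega(t)\in\mathcal W$, and $X,X'$ are flows of $u$ and of another field $u'$, then
\[
\sup_{t,s}\int|X_{t,s}-X'_{t,s}|\,dx\le\varpi\big(\|u-u'\|_{L^1_tL^1_x}\big).
\]
\end{lemma}

\begin{proof}
For $f\in L^1$ there is a function $Uf$ with $\|Uf\|_{L^{1,\infty}}\le C\|f\|_{L^1}$ and
\[
|k*f(x)-k*f(y)|\le|x-y|\,(Uf(x)+Uf(y))
\]
outside a null set; apply \cite[Theorem 3.3 and Proposition 4.2]{BC} to a truncated periodic extension of $f$. For $f\in L^2$ one may take $\|Uf\|_{L^2}\le C\|f\|_{L^2}$.

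Given $\theta>0$, split $\omega=f_1+f_2$ with $\|f_1(t)\|_{L^1}\le\theta$ and $|f_2|\le C_\theta$. Let $\delta=\|u-u'\|_{L^1_tL^1_x}$, and differentiate $\int\log(1+|X-X'|/\delta)$ as in \cite{CDL}. The contribution of $f_1$ to the integrand has size $C\theta$ in $L^{1,\infty}$ and $C\theta/\delta$ in $L^{3/2}$, hence $C\theta\log(2+1/\delta)$ in $L^1$. The other terms contribute at most $C_\theta$. By concavity of the logarithm, $\int|X-X'|\le C\theta+C_\theta/\log(1/\delta)$ for small $\delta$.
\end{proof}

\section{Strong convergence of the vorticity and conservation of the energy}\label{sec:direct}

\begin{proof}[Proof of \textsc{Theorem \ref{thm:direct}}]
\step1{Compactness} Since $q^\alpha(t)$ is a rearrangement of $q_0^\alpha$, the functions $q^\alpha(t)$ and their averages $\curl u^\alpha(t)$ are equi-integrable. As $K^\alpha$ is odd,
\begin{equation}\label{eq:sym}
\frac d{dt}\int\varphi\,q^\alpha=\tfrac12\iint K^\alpha(x-y)\cdot(\nabla\varphi(x)-\nabla\varphi(y))\,q^\alpha(x)q^\alpha(y)\,dx\,dy,
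\end{equation}
and the kernel is bounded by $C\|\varphi\|_{\mathcal C^2}$. Convolution with $k$ is compact on $L^1$. Hence $u^\alpha\to u$ in $\mathcal C_tL^1_x$ along a subsequence.

\step2{Convergence of the vorticity} By \textsc{Lemma \ref{lem:flows}}, the flows $X^\alpha_{t,s}$ converge in $L^1_x$, uniformly in $t,s$. The limit $X$ preserves the measure, and it is a flow of $u$ because $u^\alpha(X^\alpha)\to u(X)$ in $L^1$. Set $\omega(t)=\omega_0\circ X_{t,0}$. For a Lipschitz function $f$,
\[
\|q^\alpha(t)-\omega(t)\|_E\le\|q_0^\alpha-\omega_0\|_E+2\|\omega_0-f\|_E+\|f\circ X^\alpha_{t,0}-f\circ X_{t,0}\|_E.
\]
The last function is bounded and tends to zero in measure, hence in $E$, uniformly in $t$. With $E=L^1$ this gives \eqref{eq:conv} and $u=k*\omega$. We may then pass to the limit in \eqref{eq:sym} by dominated convergence. For general $E$ we obtain (ii).

\step3{Energy} By Plancherel's theorem, $\sqrt\alpha\|\nabla K^\alpha*f\|_{L^2}$ is at most $C\|f\|_{L^1}$ and at most $C\sqrt\alpha\|f\|_{L^2}$. Equi-integrability gives $\sqrt\alpha\|\nabla u^\alpha(t)\|_{L^2}\to0$, and (i) follows from \eqref{eq:energy}.

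For (iii), write \eqref{eq:alpha} as $\partial_tv^\alpha+q^\alpha(u^\alpha)^\perp+\nabla P^\alpha=0$. Multiplication by $u^\alpha$ gives
\[
\tfrac12\partial_t\big(|u^\alpha|^2+\alpha|\nabla u^\alpha|^2\big)+\diver\Big(P^\alpha u^\alpha-\alpha\sum_ju_j^\alpha\nabla\partial_tu_j^\alpha\Big)=0.
\]
With $u^\alpha=\nabla^\perp\psi$, we have $q^\alpha(u^\alpha)^\perp=\diver A^\alpha$, where
\[
A^\alpha=u^\alpha\otimes u^\alpha-\tfrac12|u^\alpha|^2I+\alpha\big(\nabla\psi\otimes\nabla\Delta\psi-\Delta\psi\,\nabla^2\psi+\tfrac12(\Delta\psi)^2I\big).
\]
By (ii), $v^\alpha\to u$ in $\mathcal C_tL^3_x$. The operators $(\sqrt\alpha\nabla)^j(I-\alpha\Delta)^{-1}$, $j=1,2$, are uniformly bounded on $L^3$ and $L^{3/2}$ and tend to zero strongly. Hence, in $\mathcal C_tL^{3/2}_x$, we have $A^\alpha\to u\otimes u-\frac12|u|^2I$, then $P^\alpha\to\pi+\frac12|u|^2$, and finally $\alpha\nabla\partial_tu^\alpha\to0$. This proves (iii).
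\end{proof}

\section{Approximation by forced point vortices}\label{sec:forced}

From now on $(u,\omega)$ is a Lagrangian weak solution and $\eta\in(0,1)$ is fixed.

\subsection{A smooth forced solution}

\begin{lemma}\label{lem:smooth}
There are $T'>T$ and smooth $W,\rho,F,R$ on $[0,T']\times\T$, with $W$ and $F$ of zero mean and $R$ a nonnegative symmetric matrix field, such that, with $V=k*W$:
\begin{itemize}
\item[(a)] $\partial_tW+V\cdot\nabla W=\curl F$, $\ \partial_t\rho+V\cdot\nabla\rho=0$, and $\rho(0)=W(0)$.
\item[(b)] $\|W-\rho\|_{L^1}+\|R\|_{L^1}+\|F+\diver R\|_{L^1}\le\eta$ on $[0,T']$, and $\|W-\omega\|_{L^1}\le\eta$ on $[0,T]$.
\item[(c)] There is a disc $B_t$ of fixed radius $\delta$ and smooth centre $\xi(t)$ such that $V=\dot\xi$, $\rho=0$ and $F=0$ on the concentric disc $2B_t$.
\item[(d)] If $\|u(t)\|_{L^2}$ is finite and constant, then $\|V-u\|_{L^2}\le\eta$ on $[0,T]$ and $\osc_{[0,T']}\|V\|_{L^2}^2\le\eta$.
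\end{itemize}
\end{lemma}

\begin{proof}
Write $G=G_0+G_1$, with $G_0$ radial and supported in $\{|z|<1/4\}$, and $G_1$ smooth. Then $\mathcal N[\omega]=-\diver\mathcal T[\omega]+\omega\,\nabla G_1*\omega$, where
\[
\mathcal T[\omega](x)=\tfrac12\int\!\!\int_0^1\nabla G_0(z)\otimes z\;\omega(x+(1-s)z)\,\omega(x-sz)\,ds\,dz
\]
is symmetric. Both $\mathcal T[\omega]$ and $\omega\,\nabla G_1*\omega$ are bounded quadratic maps from $L^1$ to $L^1$.

Let $W=\omega*\varphi$ be a mollification in space. It solves the first equation in (a) with $F=\mathcal N[\omega]*\varphi-\mathcal N[W]$. Since $\omega\in\mathcal C_tL^1_x$, we have $F=-\diver R+f$ with $R$ and $f$ as small as we wish in $\mathcal C_tL^1_x$. Next approximate $W\in\mathcal C^1_t\mathcal C^\infty_x$ and $R\in\mathcal C_t\mathcal C^\infty_x$ by functions smooth in time, and extend them slightly beyond $T$; the error goes into $f$. Adding to $R$ a smooth multiple of the identity, of comparable $L^1$ norm, makes $R\ge0$ and changes $F$ by a gradient.

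Let $\xi$ be a trajectory of $V$. Using a cutoff at scale $\delta$, replace the stream function on $3B_t$ by its first order Taylor polynomial at $\xi(t)$. The change in $V$ is $O(\delta)$, has bounded first derivatives, and is supported in $6B_t$. So $W$ and $F$ change by $O(\delta^2)$ in $L^1$. Now $F$ is curl-free on $3B_t$. Subtracting the gradient of a truncated potential, at the same cost, makes it vanish on $2B_t$.

Finally define $\rho$ by (a). It is close to $\omega$ in $\mathcal C_tL^1_x$ by \textsc{Lemma \ref{lem:flows}} and Step 2 of \textsc{Section \ref{sec:direct}}. In the case (d), $u$ is weakly continuous in $L^2$ with constant norm. Thus $u\in\mathcal C_tL^2_x$, and all the approximations above are also close in this space.
\end{proof}

We represent $W-\rho$ by two positive densities. Let
\[
\sigma_\pm=\tfrac12\big(\sqrt{(W-\rho)^2+\eta^2}\pm(W-\rho)\big),
\]
and add to both the same smooth bump outside $2B_t$, so that they have mass $2\eta$ at all times. Solve $\diver J=-(\partial_t+V\cdot\nabla)\sigma_-$. The right-hand side vanishes on $2B_t$, so after subtracting a divergence-free field we may assume $J=0$ on $B_t$. Set
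\[
V_-=V+J/\sigma_-,\qquad V_+=V+(J+F^\perp)/\sigma_+.
\]
On $B_t$ these fields equal $\dot\xi$. We now redefine the densities there, by $\sigma_-=0$ and $\sigma_+=-\rho=\varphi(x-\xi(t))$. Here $\varphi\ge0$ is a nonzero smooth function of mass at most $\eta$, supported in $\{|x|<\delta/2\}$. Then $\rho$ is still smooth and transported by $V$, and
\begin{equation}\label{eq:densities}
\begin{gathered}
W=\rho+\sigma_+-\sigma_-,\qquad \partial_t\sigma_\pm+\diver(\sigma_\pm V_\pm)=0,\\
\sigma_+(V_+-V)-\sigma_-(V_--V)=F^\perp.
\end{gathered}
\end{equation}

\subsection{Point vortices in a background flow}
Divide $\T$ into squares of side $h$. For each sign, choose an independent uniformly random point $x_i^0$ in the middle half of every square, and give it the circulation $\Gamma_i=\pm h^2\sigma_\pm(0,x_i^0)$. Discard the points with $|\Gamma_i|<h^2/\log(1/h)$. Let $x_i^0(t)$ be the trajectory of $V_\pm$ starting from $x_i^0$.

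Points of the same sign stay at distance at least $ch$. Two given points of opposite signs come within $h^7$ of each other with probability at most $Ch^5$, since one of them must start within $Ch^7$ of a curve of bounded length. There are $O(h^{-4})$ pairs, so we can fix a choice for which this never happens.

The forces that we can produce have zero sum. The points in $B_t$ will absorb the defect. Let $\mathcal B$ be the set of their indices, and put
\[
x_i(t)=x_i^0(t)+\chi(t)\quad(i\in\mathcal B),\qquad x_i(t)=x_i^0(t)\quad(i\notin\mathcal B).
\]
Let $\tilde\rho$ be transported by $\tilde u=k*\tilde\rho+\sum_j\Gamma_jk(\cdot-x_j)$. Its initial value is $\rho(0)$, set to zero within distance $h^A$ of the points $x_i^0$, where $A$ is a large absolute constant. The \emph{force} on the $i$-th vortex is
\begin{equation}\label{eq:force}
F_i=\Gamma_i\Big(k*\tilde\rho(x_i)+\sum_{j\ne i}\Gamma_jk(x_i-x_j)-\dot x_i\Big)^\perp.
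\end{equation}
We determine $\chi$ by $\chi(0)=0$ and $\sum_iF_i=0$, that is,
\begin{equation}\label{eq:chi}
\Big(\sum_{i\in\mathcal B}\Gamma_i\Big)\dot\chi=\sum_i\Gamma_i\big(k*\tilde\rho(x_i)-\dot x_i^0\big).
\end{equation}
Let $\varrho(t)$ be the distance from the vortices to the support of $\tilde\rho$. While $\varrho>0$, the singular kernels can be truncated. Yudovich's argument then gives local existence, uniqueness and stability for $(\chi,\tilde\rho)$, as for the vortex-wave system \cite{MP}.

\begin{prop}\label{prop:points}
For small $h$ the solution exists on $[0,T']$ and $\varrho\ge h^C$. Moreover $\chi$, $\dot\chi$ and $\|\tilde\rho-\rho\|_{L^1}$ tend to zero uniformly as $h\to0$.
\end{prop}

\begin{proof}
We work on an interval where $\varrho>0$ and $|\chi|\le\delta/4$, so that the vortices are $h^7$-separated.

\step1{Convergence} Put $D(t)=|\chi|+\|\tilde\rho-\rho\|_{L^1}$. By \eqref{eq:densities}, $\|\tilde u-V\|_{L^1}\le CD+o(1)$. Since $\rho$ is smooth, $\frac d{dt}\|\tilde\rho-\rho\|_{L^1}\le CD+o(1)$ as well.

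The functions $k*\tilde\rho$ are equicontinuous, so the sum in \eqref{eq:chi} is a convergent Riemann sum. With $\sigma=\sigma_+-\sigma_-$, it differs by at most $CD+o(1)$ from
\[
\int\sigma\,(k*\rho-V)-\int F^\perp=-\int\sigma\,k*\sigma=0.
\]
Thus $|\dot\chi|\le CD+o(1)$, and Gronwall's lemma gives $D=o(1)$.

\step2{Distance from the vortices} Let $\psi_i=G*\tilde\rho+\sum_{j\ne i}\Gamma_jG(\cdot-x_j)$. A fluid particle at $x_i+z$ solves $\dot z=\nabla_z^\perp H_i$, where
\[
H_i(t,z)=\Gamma_iG(z)+\psi_i(t,x_i+z)-\psi_i(t,x_i)+\dot x_i^\perp\cdot z.
\]
So along its motion $\frac d{dt}H_i=\partial_tH_i$. Suppose that $|z|\le C\varrho\le h^{A-1}$.

In $\partial_tG*\tilde\rho=-\nabla G*(\tilde u\tilde\rho)$, the part $\Gamma_ik(\cdot-x_i)$ of $\tilde u$ contributes at most $C|\Gamma_i|\log(1/\varrho)$ at every point. The rest of $\tilde u$ is integrable, and bounded by $h^{-C_0}$ within distance $h^7/2$ of $x_i$. It contributes at most $h^{-C_0}|z|^{1/2}$ to $\partial_tH_i$. The same bound holds for the terms due to the motion of the vortices, except $\ddot\chi^\perp\cdot z$. For that term we use
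\[
\Big|\frac d{dt}k*\tilde\rho(x_j)\Big|=\Big|\int\nabla k(x_j-y)(\dot x_j-\tilde u(y))\tilde\rho(y)\,dy\Big|\le C\frac{|\Gamma_j|}\varrho+h^{-C_0}\log\frac1\varrho,
\]
which by \eqref{eq:chi} gives $|\ddot\chi||z|\le Ch^2\le C|\Gamma_i|\log(1/h)$. For $A$ large we conclude that $|\partial_tH_i|\le C|\Gamma_i|\log(1/\varrho)$.

Let $L(t)$ be the maximum of $-2\pi H_i/\Gamma_i$ over all $i$ and all particles of the support with $|z|\le h^{A-1}$. While $\varrho\le h^A$, we have $L=\log(1/\varrho)+O(1)$, and the maximum is attained where $|z|\le C\varrho$. Hence $\dot L\le CL$, which gives $\varrho\ge h^C$. Together with Step 1, this allows us to continue the solution up to $T'$.
\end{proof}

\subsection{Trusses}
A \emph{strut} $s$ is a segment of the plane, taken modulo $\mathbb Z^2$, that joins lifts of two vortices. All our struts have length $l_s\le7$. With a \emph{load} $\lambda_s\ge0$, a strut exerts on each endpoint a force of size $\lambda_s$, directed away from the other endpoint. A \emph{truss} is a finite family of loaded struts, and its \emph{cost} is $\sum_s\lambda_sl_s$.

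\begin{lemma}\label{lem:truss}
For small $h$ and every $t$, the forces \eqref{eq:force} are exerted by a truss of cost at most $C_0\eta$.
\end{lemma}

\begin{proof}
By linear programming duality, the least cost with struts of length at most $6$ is the supremum of $\sum_iF_i\cdot\phi_i$ over the families of vectors satisfying
\begin{equation}\label{eq:dual}
(\phi_j-\phi_i)\cdot z\le|z|^2\qquad\text{for all }z\in x_j-x_i+\mathbb Z^2,\ |z|\le6.
\end{equation}
Choosing $z$ within $1/\sqrt2$ of $2(\phi_j-\phi_i)/|\phi_j-\phi_i|$ gives $|\phi_j-\phi_i|\le6$. Hence \eqref{eq:dual} also holds for $|z|>6$. Since $\sum_i F_i=0$, we may assume $|\phi_i|\le6$.

Take such families along a sequence $h\to0$, at times converging to $t$. The lifted graphs of $x_i\mapsto x_i-\phi_i$ are monotone sets, and a subsequence converges to a monotone set in the local Hausdorff sense. A maximal monotone extension of the limit is locally bounded and single-valued a.e., and its symmetric gradient is a nonnegative measure \cite{AA}. Write it as $x-\phi(x)$.

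Outside the lifts of $B_t$ the vortices become dense, so $\phi$ is periodic there. We copy its values from one lift of $B_t$ to the others. This gives a periodic field with $|\phi|\le C_0$ and $\nabla\phi+\nabla\phi^T\le2I$. For a.e.\ $x$, we have $\phi_i\to\phi(x)$ whenever $x_i\to x$.

The mutual interactions contribute to $\sum_iF_i\cdot\phi_i$ the sum
\[
-\tfrac12\sum_{i\ne j}\Gamma_i\Gamma_j\nabla G(x_i-x_j)\cdot(\phi_i-\phi_j).
\]
Consider the pairs at distance less than $\theta$. Those of equal signs contribute at most $C\theta$, because they are $ch$-separated. Those of opposite signs contribute at most $C|\Gamma_i\Gamma_j|$ each, by \eqref{eq:dual}, hence at most $C\theta^2+o(1)$ in total. All the other terms pass to the limit by dominated convergence and \textsc{Proposition \ref{prop:points}}. Letting $\theta\to0$ and using \eqref{eq:densities},
\[
\limsup\sum_iF_i\cdot\phi_i\le\int F\cdot\phi=\int R:\nabla\phi+\int(F+\diver R)\cdot\phi\le C_0\eta,
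\]
where the last step uses $R\ge0$. The sequence was arbitrary, so the lemma follows.
\end{proof}

\subsection{Clusters}
A point vortex of circulation $\Gamma$ has energy of order $\Gamma^2\log(1/\alpha)$ in \eqref{eq:energy}. To make the total small, we split every vortex into many vortices of nearly equal strength. We also need struts that pass near no other vortex. In a system of $N$ vortices, a strut is \emph{clear} if it stays at distance at least $N^{-100}$ from all lifts of vortices other than its endpoints.

\begin{prop}\label{prop:clusters}
There is an absolute constant $C_*$ with the following property. Fix $h$ small enough. For every sufficiently small $\Gamma_*>0$ there are $N\simeq1/\Gamma_*$ vortices $\bar y_a(t)$, with circulations $|\Gamma_a|=(1+o(1))\Gamma_*$ and $\sum_a|\Gamma_a|\le6\eta$, and a function $\bar\rho$ with datum $\tilde\rho(0)$, transported by the velocity of $\bar q=\bar\rho+\sum_a\Gamma_a\delta_{\bar y_a}$. They satisfy on $[0,T']$:
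\begin{itemize}
\item[(a)] $|\dot{\bar y}_a|+|\ddot{\bar y}_a|\le C$. The vortices are $cN^{-1/2}$-separated and at distance at least $c$ from the support of $\bar\rho$.
\item[(b)] For every $S\ge C_*\eta$, the forces $F_a$, defined as in \eqref{eq:force}, are exerted by a truss of clear struts of cost exactly $S$. The loads of the struts ending at any one vortex add up to at most $C(1+S)/N$. Any two vortices are joined by a chain of at most $N$ clear struts.
\item[(c)] Let $\mathcal E(q)=-\frac12\iint_{x\ne y}G(x-y)\,dq(x)\,dq(y)$. Then
\[
\|k*\bar q-V\|_{L^1}+|\mathcal E(\bar q-W)|+\big|\mathcal E(\bar q)-\tfrac12\|V\|_{L^2}^2\big|\le\eta/2.
\]
\end{itemize}
\end{prop}

\begin{proof}
\step1{The clusters} Let $r=h^{A'}$, with $A'$ large and independent of $h$. For each $i$, choose $n_i=(1+o(1))|\Gamma_i|/\Gamma_*$ points $p_a$ of the unit disc, one at random in the middle half of each inner square of a grid. With positive probability, no three of them lie within $N^{-20}$ of a common line; fix such a choice. Give them the circulation $\Gamma_i/n_i$ and, in complex notation, the positions
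\[
\bar y_a(t)=x_i^0(t)+1_{\mathcal B}(i)\bar\chi(t)+r\exp\Big(\frac{\mathrm i\,\Gamma_it}{2\pi r^2}\Big)p_a.
\]
Determine $(\bar\chi,\bar\rho)$ as before, by requiring $\sum_aF_a=0$.

As $N\to\infty$, each cluster converges to a uniform disc. By the mean value property, such a disc acts on the background, and is acted upon by it, exactly as its centre. Yudovich stability shows that $(\bar\chi,\bar\rho)$ exists on $[0,T']$ and converges to $(\chi,\tilde\rho)$, together with $\dot{\bar\chi}$ and the particle trajectories. This gives (a).

The velocity induced by a cluster on itself converges uniformly to the rigid rotation that we prescribed, up to $O(r)$. Hence, for $a$ in the $i$-th cluster and $N$ large,
\begin{equation}\label{eq:Fa}
|F_a-F_i/n_i|\le rh^{-C}/N.
\end{equation}

Statement (c) follows from weak convergence, as $N\to\infty$ and then $h\to0$, once we check that close pairs carry little energy. Pairs within one cluster contribute $O(h^2\log(1/r))$ in total. Each cluster has boundedly many others within distance $h$, and these contribute $O(h^2\log(1/h))$. Pairs at distances between $h$ and $\theta$ contribute $O(\theta^2\log(1/\theta))$.

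\step2{An exact truss} Spread the load of each strut of \textsc{Lemma \ref{lem:truss}} evenly over all pairs of points of its two clusters. By \eqref{eq:Fa} and the choice of $r$, the residual forces $f_a$ satisfy $|f_a|\le h/N$ and $\sum_a f_a=0$.

Write $f_a=\sum_{a'}(f_a-f_{a'})/N$. Opposite forces $\pm f$ at two vortices are exerted by four struts joining them, with loads at most $C_0|f|$: take the lifts of their difference that are closest to $(\pm2,0)$ and $(0,\pm2)$. So any residual of zero sum is corrected with loads at most $C_0\max_a|f_a|/N$. We obtain an exact truss of cost at most $C_0\eta$, all of whose loads are at most $CN^{-2}$.

\step3{Clear struts} If a strut is not clear, break it in two at an obstructing vortex, giving both pieces the original load, and repeat. Each piece is shorter than its parent by $cN^{-1/2}$, so the process stops. The strut becomes a chain of at most $CN^{1/2}$ clear struts, lying within $N^{-99}$ of it.

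Breaking a truss with loads at most $\lambda$ changes each force by at most $N^{-90}\lambda$, and the cost by a factor $1+o(1)$. Correct this residual as in Step 2, break again, and iterate. The series converges. Its sum is an exact truss of clear struts, obtained by breaking a truss with loads at most $CN^{-2}$.

At most $CN$ unbroken struts pass within $N^{-99}$ of a given vortex. Indeed, for each choice of the first endpoint, different from that vortex, the second lies within $N^{-98}$ of one of boundedly many lines, and each cluster has at most two points near each line. This gives the bound $C/N$ on the total load at a vortex.

Finally, apply the same procedure to the truss that exerts, between every two vortices, both the pair of forces $\pm(N^{-2},0)$ and its opposite. The result exerts no force and has cost comparable to $1$. Adding a multiple of it makes the cost equal to $S$.
\end{proof}

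\section{Replacing the forces by a dipole}\label{sec:dipole}

\subsection{Scattering of a dipole by a weak vortex}
Consider three vortices $x_+,x_-,y$ in the plane, with circulations $1,-1,\mu$ and kernel $K(x)=g(|x|^2)x^\perp$, where
\[
g(\zeta)=\zeta^{-1}\big(1-(\sqrt\zeta/\beta)\,\mathsf K_1(\sqrt\zeta/\beta)\big).
\]
For $\beta=0$ we set $g=1/\zeta$. Define the unit vector $e$ and the coordinates $z$ by
\[
D=x_+-x_-=|D|e^\perp,\qquad Y=y-\tfrac12(x_++x_-)=z_1e+z_2e^\perp.
\]
An isolated dipole moves in the direction $e$. The equations of motion are
\begin{equation}\label{eq:three}
\begin{aligned}
\dot D&=-\mu\dot y=\mu\big(K(Y+D/2)-K(Y-D/2)\big),\\
\dot Y&=K(D)+(1+\tfrac\mu2)K(Y-D/2)-(1-\tfrac\mu2)K(Y+D/2).
\end{aligned}
\end{equation}
Let $\zeta=|D|^2$ and $\zeta_\pm=|y-x_\pm|^2$, and let $\mathsf g$ be a primitive of $g$. The quantities
\[
\mathsf g(\zeta)+\mu\big(\mathsf g(\zeta_-)-\mathsf g(\zeta_+)\big)\qquad\text{and}\qquad b:=\frac{\zeta-1+\mu(\zeta_--\zeta_+)}{2\mu}
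\]
are conserved. We choose the unit of length so that the first equals $\mathsf g(1)$. Since $\zeta_--\zeta_+=2\sqrt\zeta\,z_2$, we then have
\begin{equation}\label{eq:b}
b=z_2\Phi,\qquad \Phi=\sqrt\zeta\,\Big(1-\frac{\langle g\rangle_{[\zeta_+,\zeta_-]}}{\langle g\rangle_{[1,\zeta]}}\Big),
\end{equation}
where the brackets denote averages. As $|Y|\to\infty$ we have $\Phi\to1$, so $b$ is the impact parameter.

\begin{lemma}\label{lem:scatter}
There are absolute constants $\beta_0,b_0,C_1>0$ such that the following holds for $0\le\beta\le\beta_0$ and $0<|\mu|\le\beta_0$. An orbit that starts with $z_1\ge C_1$, $|Y|<L$ and $0<b\le b_0$ reaches $|Y|=L$ transversally, with $z_1<0$ and $|z_2|\le1$. Up to that time, $e$ turns by an angle $\Theta$ with
\[
C_1^{-1}|\mu|\log(1/b)\le|\Theta|\le C_1|\mu|\log(1/b).
\]
Adding to the three velocities errors of size $\theta\le(b/L)^{2C_1}$ changes the orbit by at most $\theta(L/b)^{C_1}$.
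\end{lemma}

\begin{proof}
On $\{\zeta_\pm\ge1/20\}$, the first conservation law determines $\zeta=1+O(\mu)$ as a smooth function of $z$. So $z$ solves an autonomous planar system with first integral $z_2\Phi(z)$.

For $\mu=\beta=0$ the system is $\dot z=\nabla^\perp(z_2\Phi)$, with $z_2\Phi=z_2+\frac12\log(\zeta_+/\zeta_-)$. Its only equilibria are the nondegenerate saddles $(\pm\sqrt3/2,0)$. The set $\{\Phi=0\}$ is the smooth oval
\[
z_1^2=z_2\coth z_2-z_2^2-\tfrac14.
\]
It crosses the axis transversally at the saddles, and it encloses the two vortices at distance more than $1/2$.

For small $\mu$ and $\beta$, the vector field and $\Phi$ are small $\mathcal C^2$ perturbations of these. The points $(\pm\sqrt3/2,0)$ are equilateral configurations, so they remain equilibria and $\Phi$ vanishes there. Near each of them $(\Phi,z_2)$ are coordinates, in which the first integral is the product $z_2\Phi$ and $|\dot z_2|\simeq|z_2|$.

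For $0<b\le b_0$ the orbit therefore follows the incoming half-axis, the upper half of the oval, and the outgoing half-axis. It spends a time comparable to $\log(1/b)$ near the saddles. Elsewhere its speed is bounded below.

By \eqref{eq:three}, the angular velocity of $e$ is $O(\mu(1+|Y|)^{-2})$, and it equals $\mu g(1)$ at both saddles. This gives the bounds on $\Theta$, after decreasing $b_0$.

Along the orbit $\int(1+|Y|)^{-1}dt\le C_0\log(L/b)$. By \eqref{eq:three}, a perturbation $(D',Y')$, measured by $|D'|+|Y'|/(1+|Y|)$, grows at rate at most $C_0/(1+|Y|)$. The last assertion follows from Gronwall's lemma.
\end{proof}

\subsection{Construction of the unforced solution}

\begin{prop}\label{prop:main}
Let $V,W$ be given by \textsc{Lemma \ref{lem:smooth}}. For all sufficiently small $\alpha$ there is a smooth solution of \eqref{eq:vort}, with zero mean, such that $\|q_0^\alpha-W(0)\|_{L^1}\le C_0\sqrt\eta$ and, on $[0,T]$,
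\[
\|u^\alpha-V\|_{L^1}\le\eta,\qquad \|u^\alpha-V\|_{L^2}^2\le C_0\Big(\eta+\osc_{[0,T']}\|V\|_{L^2}^2\Big).
\]
\end{prop}

\begin{proof}
\step1{Data and itinerary} Fix $h$ and apply \textsc{Proposition \ref{prop:clusters}} with
\[
\eps=\sqrt\alpha,\qquad \gamma^2=10C_*\eta,\qquad \Gamma_*=\frac{C_2\gamma}{\log(1/\eps)},
\]
where $C_2$ is a large absolute constant. Then $N\simeq\log(1/\eps)$, so powers of $N$ are negligible compared with powers of $\eps$. Put $\ell=\eps^{1-\kappa}$, with $\kappa$ a small absolute constant. Define $\bar d(t)$ by
\begin{equation}\label{eq:dbar}
\gamma^2\mathcal G_\alpha(\bar d(t))+\mathcal E(\bar q(t))=\text{const},\qquad \min_t\bar d=2\eps/\beta_0.
\end{equation}
By \textsc{Proposition \ref{prop:clusters}}(c), $\bar d\simeq\eps$. The number $S(t)=\gamma^2\bar d\,\mathcal G_\alpha'(\bar d)$ lies in $[\gamma^2/10,\gamma^2]$.

The initial datum is $\bar q(0)+\gamma(\delta_{x_+}-\delta_{x_-})$, with $|x_+-x_-|=\bar d(0)$. The dipole is placed at distance $2\ell$ from one of the vortices and points away from it. Its direction is the only free parameter, and it ranges over an interval of length $4\pi$. We write the solution given by \textsc{Theorem \ref{thm:wp}} as
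\[
q^\alpha=\rho^\alpha+\sum_a\Gamma_a\delta_{y_a}+\gamma(\delta_{x_+}-\delta_{x_-}).
\]

The \emph{itinerary} is a fixed sequence of struts, divided into blocks. Let $\tau=\eps^{1/2}$ and $t_j=j\tau\le T'$. For the $j$-th block, take the truss $(\lambda_s)$ of cost $S(t_j)$ at time $t_j$. The dipole is to make
\[
\big\lfloor\tau\lambda_s/(2\gamma\bar d(t_j))\big\rfloor
\]
round trips along each strut $s$. It passes from one strut to the next by chains of clear struts, which requires at most $N^{C_0}$ additional flights per block.

\step2{One flight and one encounter} Assume for now that, during the $j$-th block and whenever the dipole is in flight,
\begin{equation}\label{eq:boot}
|y_a-\bar y_a(t_j)|\le N^{-300}\quad\text{for all }a,\qquad \big||D|/\bar d(t_j)-1\big|\le\tfrac14.
\end{equation}
Suppose that a closed interval of parameters has been found with these properties. The dipole has followed the itinerary up to some vortex. It leaves the circle of radius $2\ell$ around that vortex, radially up to an angle $O(\eps^\kappa)$, at a time depending continuously on the parameter. Its direction at that time varies by at least $4\pi$ over the interval. We show that a subinterval has the same properties for the next vortex $y$.

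Let $e_s$ be the direction of the next strut at time $t_j$. Take a subinterval on which the angle between $e$ and $e_s$ goes from $-N^{-200}$ to $N^{-200}$ and stays between these values. The dipole has speed $\gamma\mathcal G_\alpha'(|D|)\simeq1/\eps$. If $\Delta$ is its distance from the nearest vortex, the external velocity is at most $N^C(1+\Delta^{-1})$, and its gradient at most $N^C(1+\Delta^{-2})$.

The strut is clear. So, until the transversal crossing $Y\cdot e_s=\ell$, the vector $D$ and the velocity of the dipole are constant up to a relative error $N^C\eps/\ell\le\eps^c$. During this flight, which lasts $O(\eps)$, the dipole displaces each vortex by at most $\eps^{1+c}$.

At the crossing, the two ends of the subinterval pass on opposite sides of $y$, at distances at least $N^{-202}$. Rescale lengths as in the normalization preceding \eqref{eq:b}, with a unit $d=|D|(1+O(\eps^c))$, and times by $2\pi d^2/\gamma$. Then $\beta=\eps/d\le\beta_0$ and $\mu=\Gamma_a/\gamma$, where $a$ is the index of $y$. The impact parameter $b$ at the crossing is continuous in the parameter, and by \eqref{eq:b} it takes large values of both signs. Hence there is a subinterval on which $b$ goes from $b_0$ to
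\[
b_1=\exp(-20C_1/|\mu|)
\]
and stays in $[b_1,b_0]$.

During the encounter, all other contributions to the three velocities are at most $N^C$, hence at most $\eps^{9/10}$ in the rescaled units. We apply \textsc{Lemma \ref{lem:scatter}} with $L=2\ell/d$. If $\kappa$ is small and $C_2$ is large, then $(L/b_1)^{C_1}\le\eps^{-1/4}$, and the true orbit is within $\eps^{1/2}$ of the three-vortex orbit. It therefore leaves the circle of radius $2\ell$ transversally and almost radially. The deflection is at most $2$ at one end of the subinterval and at least $19$ at the other. This closes the induction.

The encounter lasts less than $\eps^{3/2}$. By the first equation in \eqref{eq:three}, it displaces $y$ by
\begin{equation}\label{eq:kick}
\frac{\gamma|D|}{\Gamma_a}\,(e_{\rm in}-e_{\rm out})^\perp+O(\eps^{1+c}).
\end{equation}

\step3{Stability} We now justify \eqref{eq:boot} for every solution that has followed an initial part of the itinerary. We argue by continuity, on a time interval on which \eqref{eq:boot} holds.

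The velocity of the dipole has $L^1$ norm at most $C\eps\log(1/\eps)$. Call a fluid particle \emph{exceptional} if the time integral of the modulus of this velocity along its trajectory exceeds $\eps^{1/2}$. Exceptional particles have measure at most $\eps^{1/3}$. Since $\rho^\alpha$ is bounded, they affect velocities and energies by at most $\eps^c$.

Compare the solution at the start of the $j$-th block with $\bar q(t_j)$. Let $Z_j$ be $\eps^c$ plus the largest distance between corresponding vortices, or between corresponding non-exceptional particles in the support. Within a block, these objects move by at most $N^C\tau+\eps^{1/2}$.

While the dipole is in flight, its interaction energy with the rest is $O(N^C\eps/\ell)$. Conservation of \eqref{eq:energy} and \eqref{eq:dbar} therefore give
\begin{equation}\label{eq:size}
|D|/\bar d(t_j)=1+O(Z_j).
\end{equation}
Consequently the block lasts
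\[
\sum_s\frac{\tau\lambda_s}{\gamma\bar d}\,\frac{l_s}{\gamma\mathcal G_\alpha'(\bar d)}+O(\tau Z_j)=\tau\,(1+O(Z_j)),
\]
because the cost of the truss is $S(t_j)$.

By \eqref{eq:kick}, each round trip gives to both ends of its strut an outward impulse $2\gamma|D|$. The true direction of a strut differs from its reference direction by at most $CN^{1/2}Z_j$. The total load at a vortex is at most $C/N\le C|\Gamma_a|$. Hence the encounters of the block displace $y_a$ by
\[
\tau F_a(t_j)^\perp/\Gamma_a+O(\tau N^{1/2}Z_j).
\]
The errors due to rounding and to the additional flights are $O(N^C\eps)$ and are included here.

Apart from the dipole, the velocities of the vortices and of the non-exceptional particles differ from the unforced velocities in $\bar q(t_j)$ by at most $CZ_j(\log N+\log(1/Z_j))$. This follows from \textsc{Proposition \ref{prop:clusters}}(a) and the usual log-Lipschitz estimate for bounded vorticity. By \eqref{eq:force}, $\dot{\bar y}_a$ is the unforced velocity plus $F_a^\perp/\Gamma_a$. Summing over the blocks,
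\[
Z_j\le C\eps^c+C\tau\sum_{i<j}Z_i\big(N^{1/2}+\log(1/Z_i)\big).
\]
Osgood's lemma yields
\[
\log(1/Z_j)\ge c\log(1/\eps)-CN^{1/2}\ge cN.
\]
So $Z_j\le e^{-cN}$, which together with \eqref{eq:size} strictly improves \eqref{eq:boot}. The induction of Step 2 thus runs through the whole itinerary. We fix a parameter in the last interval. The $j$-th block starts at time $t_j+o(1)$, so the itinerary covers $[0,T]$.

\step4{Estimates} By Step 3 and \textsc{Proposition \ref{prop:clusters}}(c), $\|u^\alpha-V\|_{L^1}\le\eta/2+o(1)$. For the $L^2$ norm we use \eqref{eq:energy}. The square of the norm of the dipole velocity is at most
\[
C_0\gamma^2\big(1+\log(\max\bar d/\eps)\big)\le C_0\big(\eta+\osc\|V\|_{L^2}^2\big),
\]
by \eqref{eq:dbar}. Let $q'$ be $q^\alpha$ without the dipole. Separating the diagonal terms,
\[
\|K^\alpha*(q'-W)\|_{L^2}^2\le C_0\log(1/\eps)\sum_a\Gamma_a^2+\eta+o(1)\le C_0\eta\gamma+\eta+o(1).
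\]
Here we used the choice of $\Gamma_*$. Since $K^\alpha*W\to V$, the $L^2$ bound follows.

The datum differs from $W(0)$ by at most $C_0\eta+2\gamma\le C_0\sqrt\eta$ in total variation. Finally, with $\alpha$ fixed, mollify the datum and subtract its mean. By \textsc{Theorem \ref{thm:wp}}, the estimates persist if the mollification is fine enough.
\end{proof}

\begin{proof}[Proof of \textsc{Theorem \ref{thm:converse}}]
Apply \textsc{Lemma \ref{lem:smooth}} and \textsc{Proposition \ref{prop:main}} with $\eta=\eta(\alpha)$ tending to zero slowly enough. Then $q_0^\alpha\to\omega(0)$ in $L^1$ and $u^\alpha\to u$ in $\mathcal C_tL^1_x$. By \textsc{Theorem \ref{thm:direct}}, every subsequence of $q^\alpha$ has a further subsequence converging in $\mathcal C_tL^1_x$, and the limit must be $\curl u=\omega$. This is \eqref{eq:conv}. If the energy is finite and constant, \textsc{Lemma \ref{lem:smooth}}(d) gives $\sup_t\|u^\alpha-u\|_{L^2}^2\le C_0\eta(\alpha)$.
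\end{proof}

\begin{proof}[Proof of \textsc{Corollary \ref{cor:all}}]
By \textsc{Theorem \ref{thm:direct}}, the set of Lagrangian weak solutions with datum $\omega_0$ is nonempty and contains every accumulation point. Choose a sequence $\omega^{(n)}$, dense in this set for the $\mathcal C_tL^1_x$ norm, in which each term occurs infinitely often. By \textsc{Theorem \ref{thm:converse}} there are $\alpha_n\downarrow0$ such that, for each $\alpha\in(\alpha_{n+1},\alpha_n]$, some smooth solution of \eqref{eq:vort} is within $1/n$ of $\omega^{(n)}$ in $\mathcal C_tL^1_x$. These solutions form the required family.
\end{proof}

\end{document}
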